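\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\og}{\mathring{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
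\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rt}{\mathsf{r}}
\DeclareMathOperator{\Uea}{\mathcal{U}}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\tr}{tr}

\title{Casselman's subrepresentation theorem on the Kashiwara flag scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Casselman's subrepresentation theorem, in the general form due to Beilinson-Bernstein, for an arbitrary affine Kac-Moody algebra $\g$. Assume that the level $k$ satisfies $k+h^\vee\notin\Q_{\geq0}$, and let $M\neq0$ be any finitely generated smooth $\g$-module. We show that $M$ has a one dimensional quotient over every Borel subalgebra in a dense open subset of the Kashiwara flag scheme $X$. There is no assumption on the weights or on the depth of $M$. It follows that every simple smooth module embeds into the global sections of a twisted $\sh{D}$-module on $X$, and into a conjugate of a completed dual Verma module. The theorem fails at the critical level and it fails without finite generation. For $\widehat{\mathfrak{sl}_2}$ we prove it at all noncritical levels. In higher rank the case $k+h^\vee\in\Q_{>0}$ remains open. The proof uses a Moy-Prasad reduction that stays in the abelian category, a contraction of $\g$ to a twisted Levi subalgebra, and the Sugawara operator of the latter.
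\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Organization}

In this article we show that every simple smooth module over an affine Kac-Moody algebra $\g$, at negative or irrational level, occurs in the global sections of a twisted $\sh{D}$-module on the Kashiwara flag scheme. Section \ref{ssec:smooth} explains the problem and the answer. Section \ref{ssec:layout} follows the proof through the article, and Section \ref{ssec:related} discusses earlier work.

\subsection{Smooth representations}\label{ssec:smooth}
A $\g$-module is \emph{smooth} if each vector is killed by all loops vanishing to sufficiently high order. Smooth modules are the affine counterpart of arbitrary modules over a semisimple Lie algebra, and they are the subject of the local geometric Langlands program \cite{Fre07}. They include category $\sh{O}$, the relaxed highest weight modules of \cite{FST98} and their spectral flows, Whittaker modules \cite{ALZ16}, and the modules attached to irregular singularities \cite{Fed10}, \cite{FR23}, \cite{FGXZ24}.

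Highest weight modules were realized on the Kashiwara flag scheme $X$ in \cite{Kas90} and \cite{KT95}. Eicher \cite{Eic16} realized there a family of relaxed highest weight modules. He points out two gaps in the general picture: smooth modules lack a description comparable to that of category $\sh{O}$, and $X$ lacks a Beilinson-Bernstein theorem. The question behind both is \emph{which representations can be found on $X$ at all}.

For a semisimple Lie algebra the answer is that all simple modules can. Casselman's theorem \cite{CM82} embeds every simple Harish-Chandra module into a principal series. Beilinson and Bernstein \cite{BB83} showed more generally that $M\neq\n M$ for every finitely generated module $M\neq0$ and the nilradical $\n$ of a generic Borel subalgebra. We prove the affine version. Let $k$ be the level, put $\kappa=k+h^\vee$, and assume
\begin{align}\label{eq:hyp}
\kappa\notin\Q_{\geq0}\;,\qquad\text{or}\qquad \g=\widehat{\mathfrak{sl}_2}\ \text{ and }\ \kappa\neq0\;.
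\end{align}
A point $p\in X$ determines a conjugate $\fb_p$ of the negative Borel subalgebra. Our main result, Theorem \ref{Thm:main}, says that \emph{for every finitely generated smooth module $M\neq0$ there is a weight $\lambda$ such that}
\begin{align*}
\Hom_{\fb_p}(M,\C_\lambda)\neq0\qquad\text{\emph{for all $p$ in a dense open subset of $X$.}}
\end{align*}
If $M$ is simple, it therefore embeds into the module coinduced from $\C_\lambda$, which is the affine principal series. It also embeds into the global sections of a $*$-direct image from the big cell of $X$, defined by a simple module over a Weyl algebra in finitely many variables (Corollary \ref{Cor:embedding}).

In category $\sh{O}$ the theorem follows at once from the grading. A general smooth module has no grading, and no formal argument can apply: the statement is false at the critical level, and false for infinitely generated modules (Section \ref{ssec:necessity}). Thus for $\widehat{\mathfrak{sl}_2}$ it holds exactly at the noncritical levels. For the other affine algebras we do not decide the case $\kappa\in\Q_{>0}$. We also do not claim that localization on $X$ is an equivalence of categories.

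\subsection{From smooth modules to the flag scheme}\label{ssec:layout}
Section \ref{sec:setup} fixes the setup. The starting point is that the vanishing of coinvariants for all families of Borel subalgebras is inherited by quotients and by twists with families of loop group elements. We call the modules obtained by these two operations \emph{specializations}. It is then enough to find one specialization with nonzero coinvariants. Specializations are defined over extension fields of $\C$ and need not be finitely generated. In Section \ref{sec:spec} we therefore introduce a substitute for finite generation, which uses the derivations of the ground field.

In Section \ref{sec:types} we lower the depth of a module step by step. This produces a \emph{polar part} $A$, whose centralizer $\fl$ is a twisted Levi subalgebra, and a specialization of depth zero relative to $A$. In Section \ref{sec:hw} we pass to a specialization that is filtered by quotients of Verma-like modules $\Delta(\nu)$, with control over the weights $\nu$. In Section \ref{sec:casimir} we contract $\g$ to the semidirect product of $\fl$ with a Heisenberg algebra. The Sugawara operator of $\fl$ then gives a quadratic equation for the weights occurring in submodules of $\Delta(\nu)$.

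For $\kappa\notin\Q_{\geq0}$ this equation confines those weights to a half-space. Section \ref{sec:nonvanishing} uses the half-space to construct nonzero coinvariants, and it is the only place where the sign of $\kappa$ matters. In Section \ref{sec:main} we move the coinvariants to the generic point of $X$ along chains of projective lines.

\subsection{Related results}\label{ssec:related}
The closest earlier results are the finite dimensional theorem \cite{BB83} and the realizations in \cite{Kas90}, \cite{KT95}, \cite{Eic16}. The idea of enlarging supports along $\mathbb{P}^1$-fibrations is taken from \cite{BB83}. Global sections of non-equivariant $\sh{D}$-modules on the thin flag variety and the affine Grassmannian are studied in \cite{BD91} and \cite{FG04}, and localization at the critical level is proved in \cite{YR22}. These results concern depth zero. We know of no earlier nonvanishing theorem that covers all simple smooth modules at a noncritical level.

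Depth and minimal $K$-types are due to Moy and Prasad \cite{MP94}. They were carried over to affine Lie algebras in \cite{CK17} and to dg-categories with a loop group action in \cite{Yan21}. Section \ref{sec:types} iterates their argument, as is done for $p$-adic groups in \cite{Fin21}, and its subalgebras are the analogues of Yu's subgroups \cite{Yu01}. Since we need underived coinvariants, we carry out the reduction in the abelian category and keep track of finiteness. The filtration of Section \ref{sec:casimir} is of Kazhdan type, and splitting off a Weyl algebra is modelled on the theory of finite W-algebras \cite{Los10}. The half-space in Section \ref{sec:nonvanishing} was suggested by the comparison of Wakimoto modules with dual Verma modules in \cite{FG06}.

There is also an analogy, which plays no role in the proofs. Our coinvariants are those of the projective line with $M$ inserted at $0$ and a Verma module at $\infty$. Their nonvanishing resembles Katz's theorem \cite{Kat87} that every formal connection at $0$ extends to $\mathbb{G}_m$ with a regular singularity at $\infty$.

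\subsection{Notation}
The letters $F,F',F_1$ denote algebraically closed fields containing $\C$, and $R$ denotes a commutative $\C$-algebra. We often omit extension of scalars from the notation.

\vskip 2mm
\begin{tabular}{ll}
$\Uea\fk$, $\Sym V$ & enveloping algebra, symmetric algebra\\
$\Ho_i(\fk,\cdot)$ & Lie algebra homology\\
$V_{>n}$, $V_{\geq n}$, $V_{<n}$ & sums of components of a graded space $V$\\
$\exp\fk$ & pro-unipotent group of the completion of a positively graded $\fk$\\
$\s_\Q$, $\s^*_\Q$ & rational cocharacters and characters of a torus with Lie algebra $\s$\\
$\pi$ & the action of $\g$ on the module under discussion
\end{tabular}

\section{Setup}\label{sec:setup}

\subsection{Affine Kac-Moody algebras and their gradings}
Let $\og$ be a simple Lie algebra over $\C$ with dual Coxeter number $h^\vee$ and Killing form $2h^\vee(\cdot,\cdot)$. Let $\sigma$ be a diagram automorphism of order $\ell\in\{1,2,3\}$, and $\og_n$ its eigenspace for $e^{2\pi in}$. We set
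\begin{align*}
\fL=\bigoplus_{n\in\frac1\ell\Z}\og_nt^n\;,\qquad (at^m,bt^n)=\delta_{m+n,0}(a,b)\;.
\end{align*}
Let $\g=\fL\oplus\C K$ be the central extension with cocycle $(t\partial_ta,b)$. These are the derived algebras of the affine Kac-Moody algebras \cite{Kac90}[Chapters 7 and 8]. We omit the derivation, since for $\kappa\neq0$ the Sugawara construction supplies it. \emph{All $\g$-modules are smooth, with $K$ acting by $k\in\C$}, except for the targets of the embeddings in Corollary \ref{Cor:embedding}.

Let $\ft$ be the standard Cartan subalgebra of $\og^\sigma$ and $\h=\ft\oplus\C K$. For $x\in\ft_\Q$ let $\fL_{x,n}$ be the $n$-eigenspace of $t\partial_t+\ad x$. Evaluation $a\mapsto\bar a$ at $t^{1/\ell}=1$ identifies $\fL_{x,n}$ with the $e^{2\pi in}$-eigenspace of the finite order automorphism $\theta_x=\sigma\exp(2\pi i\ad x)$ of $\og$. We call $a\in\fL_{x,n}$ semisimple or nilpotent if $\bar a$ is. Each $\fL_{x,n}$ is closed under Jordan decomposition.

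When $x$ is fixed, we embed $\fL$ into $\g$ by $a\mapsto a-(x,a)K$. The bracket of $\g$ becomes
\begin{align}\label{eq:bracket}
[a,b]+n(a,b)K\;,\qquad a\in\fL_{x,n}\;.
\end{align}
So $\fL_{x,\geq0}$ and $\fL_{x,\leq0}$ are subalgebras of $\g$. A change of $x$ alters the embedding only on $\ft$, where it shifts all weights by a constant. For a fixed $x_0$ in the open fundamental alcove we put $\n=\fL_{x_0,>0}$, $\n^-=\fL_{x_0,<0}$ and $\fb^-=\h\oplus\n^-$. The Chevalley generators are denoted $e_i,f_i$ and the affine Weyl group $W$.

\subsection{Loop group and Kashiwara flag scheme}\label{ssec:flag}
Let $\mathring G$ be the simply connected group of $\og$ and $G(R)=\mathring G(R((t^{1/\ell})))^\sigma$. This group acts by $\Ad$ on the $t$-adic completion of $R\otimes\g$. Let $G_x\subseteq G$ be the connected reductive subgroup with Lie algebra $\fL_{x,0}$. Put $U=\exp\n$ and $U_d=\exp\fL_{x_0,>d}$ for $d\geq0$. Let $B^-\subseteq G$ consist of the loops that are polynomial in $t^{-1/\ell}$ and whose value at $\infty$ lies in the negative Borel subgroup. It normalizes $\n^-$ and acts trivially on $\fb^-/\n^-$.

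We use the following standard facts. Multiplication $U\times B^-\to G$ is an open immersion. The translates $\dot wUB^-$, $w\in W$, cover $G$. The quotient $X=G/B^-$ is an irreducible scheme, the \emph{Kashiwara flag scheme}. See \cite{Kas89}, \cite{Fal03}, and for twisted groups also \cite{PR08}, \cite{HNY13}[Section 1]. We write $j:U\hookrightarrow X$ for the big cell. Our conventions differ from those of \cite{Eic16} by the Chevalley involution.

\subsection{Twists and coinvariants}
For $g\in G(R)$ the \emph{twist} $M^g$ of a module $M$ is $R\otimes M$ with the action $\pi^g(a)=\pi(\Ad(g)a)$. It is again smooth. For $\lambda\in\h^*$ with $\lambda(K)=k$ we define
\begin{align*}
\Ho(M,g)=M^g/\n^-M^g\;,\qquad \Ho_\lambda(M,g)=\C_\lambda\otimes_{\Sym\h}\Ho(M,g)\;.
\end{align*}
These $R$-modules are right exact in $M$, commute with base change, and depend only on $gB^-(R)$.

Let $\fj\subseteq\fL_{x,>0}$ be a graded subalgebra of finite codimension and $\chi$ a character of $\fj$ vanishing in high degrees. We call $M$ \emph{$(\fj,\chi)$-nilpotent} if it is a union of finite dimensional $\fj$-modules all of whose composition factors are $\chi$. Since $\fj$ acts locally nilpotently on $\fL/\fj$, the PBW filtration shows that a module generated by a $(\fj,\chi)$-eigenvector has this property. On such a module $\pi-\chi$ integrates to an action of $\exp\fj$ compatible with $\Ad$. In particular $U_d$ acts on a finitely generated $M$ for large $d$, and then
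\begin{align}\label{eq:equivariance}
\Ho(M,ug)\cong\Ho(M,g)\;,\qquad \Ho_\lambda(M,ug)\cong\Ho_\lambda(M,g)\;,\qquad u\in U_d(R)\;.
\end{align}

The following twists will occur repeatedly. Let $\xi_1,\dots,\xi_p\in F\otimes\fL_{x,>0}$ be homogeneous and let $M$ be a module over $F$. We set
\begin{align}\label{eq:family}
g=\prod_{i=1}^p\exp(z_i\xi_i)\;,\qquad M[z]=F[z_1,\dots,z_p]\otimes_FM\;,\qquad \nabla_i=\partial_{z_i}-\pi\big((\partial_{z_i}g)g^{-1}\big)\;,
\end{align}
and let $\g$ act on $M[z]$ by $\pi^g$. The $\nabla_i$ commute with $\pi^g(\g)$. They commute with one another by the Maurer-Cartan equation. Hence the Lie algebra $\q=\fL_{x,<0}\oplus\bigoplus_iF\nabla_i$ acts on $M[z]$.

\begin{Lemma}\label{Lemma:PBW}
Let $\Delta$ be induced from a character of a graded subalgebra $\fj\subseteq\fL_{x,\geq0}$ of finite codimension, with generator $v$. Assume $\fL_{x,\geq0}=\fj\oplus\fc\oplus\bigoplus_iF\xi_i$ with $\fc$ graded. Then $\Delta[z]$ is free over $\Uea\q$. A basis is formed by the $z^\alpha\pi^g(c)v$, where $z^\alpha$ is a monomial and $c$ an ordered monomial in a homogeneous basis of $\fc$.
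\end{Lemma}
\begin{proof}
For the PBW filtration, $\gr\Delta[z]$ is the symmetric algebra of the free $F[z]$-module $F[z]\otimes\fL/\fj$. The symbols of $\pi^g(a)$ and $-\nabla_i$ are multiplication by the classes of $\Ad(g)a$ and $(\partial_{z_i}g)g^{-1}$. For homogeneous $a$ these equal $a$ and $\xi_i$ up to terms of higher degree. The degrees in $\fL/\fj$ are bounded above. So these classes form a basis of $F[z]\otimes\fL/\fj$ when $a$ runs through a homogeneous basis of $\fL_{x,<0}\oplus\fc$. This proves the statement for $\gr\Delta[z]$, and hence for $\Delta[z]$.
\end{proof}

\subsection{Twisted $\sh{D}$-modules}\label{ssec:Dmod}
The algebra $\g$ acts on $X$ by vector fields, and the isotropy algebra of $gB^-$ in the completion of $\g$ is $\Ad(g)\fb^-$. As for finite dimensional homogeneous spaces \cite{BB93}, a \emph{$\sh{D}_\lambda$-module} is a quasi-coherent sheaf with an action of $\g$ that satisfies the Leibniz rule and for which the isotropy algebras act by $\lambda$. We require the action on sections over affine open sets to be smooth. The largest such quotient of $\sh{O}_X\otimes M$ is the \emph{localization} $\Loc_\lambda M$. Its pullback along $g\in G(R)$ is $\Ho_\lambda(M,g)$.

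Suppose $U_d$ acts on $M$. In \eqref{eq:family} take $F=\C$, $x=x_0$ and a homogeneous basis $(\xi_i)$ of $\bigoplus_{0<n\leq d}\fL_{x_0,n}$, and write $g_d$ for $g$. Then the $z_i$ are coordinates on $U_d\backslash U$. By \eqref{eq:equivariance}, the restriction of $\Loc_\lambda M$ to the big cell is the pullback of $\Ho_\lambda(M,g_d)$, which is a $\sh{D}$-module on $U_d\backslash U$ via the $\nabla_i$. At each point of the big cell the completion of $\g$ is the sum of the isotropy algebra and $\Lie U$. Therefore every $\sh{D}$-module quotient of $\Ho_\lambda(M,g_d)$ pulls back to a quotient $\sh{D}_\lambda$-module on the big cell.

\subsection{Two finite dimensional statements}\label{ssec:BB}
Let $a$ be an endomorphism of an $F$-vector space $N\neq0$. If $N$ is a torsion $F[a]$-module, let $F'=F$ and let $N'\neq0$ be a generalized eigenspace, with eigenvalue $c$. Otherwise let $F'$ be an algebraic closure of $F(c)$, $c$ an indeterminate, and $N'=F'\otimes_{F[a]}N$ with $a\mapsto c$. In both cases $N'$ is a nonzero quotient of $F'\otimes_FN$ on which $a-c$ is locally nilpotent, and all operators commuting with $a$ act on $N'$. We refer to this as \emph{giving $a$ an eigenvalue}.

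Let $H$ be a connected reductive group over $F$. Write $\Uea=\Uea\Lie H$, with center $Z$, and let $\Sym$ be the symmetric algebra of the abstract Cartan algebra. Let $\widetilde{\sh{D}}$ be the universal sheaf of twisted differential operators on the flag variety of $H$, with specializations $\sh{D}_\lambda$. We use the following results of \cite{BB81}, \cite{BB93}, see also \cite{Mil}[Chapter 2]. One has $\Gamma(\widetilde{\sh{D}})=\Uea\otimes_Z\Sym$, and $\widetilde{\sh{D}}$ has no higher cohomology. The ring $\Gamma(\sh{D}_\lambda)$ is the central quotient of $\Uea$ defined by $\lambda$. If $\lambda$ is dominant, quasi-coherent $\sh{D}_\lambda$-modules have no higher cohomology.

\begin{Lemma}\label{Lemma:BB}\noindent
\begin{enumerate}
\item Let $Q\neq0$ be any $\Uea$-module, $\fu$ the nilradical of a Borel subalgebra, and $h$ the universal point of $H$. Then the coinvariants of $\Ad(h)\fu$ in $F[H]\otimes Q$ are nonzero.
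\item Let $E\supseteq\C$ be any field and $Q\neq0$ an $\mathfrak{sl}_2(E)$-module with a central character. Then $\Ad(\exp ze)f$ is not surjective on $E(z)\otimes_EQ$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1). The coinvariants are the pullback to $H$ of $\widetilde{\sh{D}}\otimes_{\Uea}Q$. After giving eigenvalues to generators of $Z$, a maximal ideal $\mathfrak z\subset Z$ acts locally nilpotently on $Q$. Choose a dominant $\lambda$ over $\mathfrak z$, and indicate generalized weight spaces for $\Sym$ by a subscript. The functor $\Gamma$ is exact on $\widetilde{\sh{D}}$-modules of generalized weight $\lambda$, since they are unions of iterated extensions of $\sh{D}_\lambda$-modules. So
\begin{align*}
(\Sym\otimes_ZQ)_\lambda\longrightarrow\Gamma\big((\widetilde{\sh{D}}\otimes_{\Uea}Q)_\lambda\big)
\end{align*}
is a morphism of right exact functors commuting with direct sums. It is bijective for $Q=\Uea/\mathfrak z^n\Uea$, because $\widetilde{\sh{D}}$ and $\Uea\otimes_Z\Sym$ are flat over $Z$. Hence it is bijective for our $Q$. Its source is nonzero, as $\Sym$ is flat over $Z$.

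(2). We may assume $E$ algebraically closed. The same argument gives $Q=\Gamma(\sh{F})$ for $\sh{F}=\sh{D}_\lambda\otimes_{\Uea}Q$ on $\mathbb{P}^1$. The generic fiber of $\sh{F}$ is a quotient of the cokernel in question. If this fiber is zero, then by Kashiwara's lemma $\sh{F}$ is a direct sum of delta modules. In that case $Q$ is a direct sum of Verma modules for various Borel subalgebras. Over $E(z)$ each of them is free of rank one over the polynomial ring in $\Ad(\exp ze)f$.
\end{proof}

\section{Specializations and connections}\label{sec:spec}

\subsection{Specializations}
\begin{Def}
A \emph{specialization} of $M$ is a module obtained from $M$ by finitely many twists and quotients. We call $M$ \emph{negligible} if $\Ho(M,g)=0$ for all $R$ and all $g\in G(R)$.
\end{Def}
Here modules over $F$ are regarded as modules over $\C$. A tensor product over $F$ is a quotient of the one over $\C$. Hence extension of scalars, the twist \eqref{eq:family}, and giving an eigenvalue to a $\g$-endomorphism all produce specializations.

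\begin{Lemma}\label{Lemma:negligible}
If $M$ has a specialization $M'$ with $M'\neq\fL_{x,<0}M'$ for some $x$, then $M$ is not negligible.
\end{Lemma}
\begin{proof}
We have $(M^g)^{g'}=M^{gg'}$ and $\Ho$ is right exact. So specializations of negligible modules are negligible, and we may assume $M'=M$. Apply Lemma \ref{Lemma:BB}(1) to $G_x$ and $Q=M/\fL_{x,<0}M$. It shows that the twist of $M$ by the universal point of $G_x$ has nonzero coinvariants for $\fL_{x,<0}\oplus\fu$. For a suitable $\fu$ this subalgebra is $\fL_{y,<0}$ with $y$ in an open alcove adjacent to $x$. It is then a $W$-conjugate of $\n^-$.
\end{proof}

\subsection{Finite modules}
\begin{Def}
Let $M$ be a $\g$-module over $F$. A \emph{connection} on $M$ is an additive map $\nabla:M\to M$ that commutes with the complex Lie algebra $\g$ and satisfies $\nabla(fm)=\partial(f)m+f\nabla m$ for some $\C$-linear derivation $\partial$ of $F$. The case $\partial=0$ is allowed. We call $M$ \emph{finite} if some finite subset of $M$ lies in no proper submodule stable under all connections.
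\end{Def}
We say that $M$ is \emph{built from} a class $\sh{C}$ of modules if every nonzero quotient of $M$ receives a nonzero map from a member of $\sh{C}$. Equivalently, $M$ is the union of a continuous well-ordered chain of submodules whose layers are quotients of members of $\sh{C}$. This property passes to quotients, extensions and sums.

\begin{Lemma}\label{Lemma:finite}
Let $M\neq0$ be finite over $F$.
\begin{enumerate}
\item If $g$ is an $F$-point of $G_x$ or of $\exp\fL_{x,>0}$, then $M$ with the action $\pi^g$ is finite.
\item $M$ has a nonzero quotient that is built from each one of its nonzero submodules.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1). The actions $\pi$ and $\pi^g$ have the same submodules. If $\nabla$ is a connection for $\pi$, then $\nabla-\pi((\partial g)g^{-1})$ is one for $\pi^g$, and the two preserve the same submodules.

(2). Divide $M$ by a maximal proper submodule stable under all connections. We may thus assume that $0$ and $M$ are the only stable submodules. Given a submodule $N\neq0$, let $N'$ be the largest submodule built from $N$. For a connection $\nabla$ the space $N'+\nabla N'$ is a submodule, and $\nabla$ induces an $F$-linear surjection of $\g$-modules $N'\to(N'+\nabla N')/N'$. Thus $N'+\nabla N'$ is built from $N$. So $N'$ is stable and equals $M$.
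\end{proof}

\begin{Lemma}\label{Lemma:extension}
Let $\fj\subseteq\fk\subseteq\fL_{x,>0}$ be graded subalgebras over $F$ of finite codimension. Let $M\neq0$ be finite and $(\fj,\chi)$-nilpotent, and assume $[\fk,\fk]\subseteq\ker\chi\subseteq\fj$. Then $M$ has a nonzero finite specialization over some $F'\supseteq F$ that is $(\fk,\chi')$-nilpotent for an extension $\chi'$ of $\chi$.
\end{Lemma}
\begin{proof}
By induction we may assume $\fk=\fj\oplus F\xi$ with $\xi$ homogeneous. Form $M[z]$ with $g=\exp(z\xi)$. For $b\in\fj$ the coefficients of $\Ad(g)b-b$ lie in $\ker\chi$, so $M[z]$ is $(\fj,\chi)$-nilpotent. The operator $a=\pi(\xi)-\partial_z$ is a $\g$-endomorphism of $M[z]$. Give it an eigenvalue $c$ and call the result $M'$. On $M'$ the operator $\pi^g(\xi)-c=(a-c)+\partial_z$ is a sum of two commuting locally nilpotent operators. As $\fj$ is an ideal of $\fk$, the module $M'$ is $(\fk,\chi')$-nilpotent with $\chi'(\xi)=c$.

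It remains to check finiteness. A connection $\nabla$ on $M$ gives the connection $\widetilde\nabla=\nabla-\pi((\partial g)g^{-1})$ on $M[z]$, where $\partial z=0$. It commutes with $a$ by the Maurer-Cartan equation. A submodule of $M[z]$ stable under $z$ and all $\widetilde\nabla$ is stable under $\pi(\g)$ and all $\nabla$. Hence $M[z]$ is generated by finitely many vectors under $F$, $\pi^g(\g)$, $z$ and the $\widetilde\nabla$. It suffices to see that $z$ and the $\widetilde\nabla$ induce connections on $M'$.

In the torsion case they preserve each generalized eigenspace of $a$, since $[z,a-c]=1$ and $[\widetilde\nabla,a-c]=-\partial c$ are scalars. In the other case $\widetilde\nabla$ induces a connection for the extension of $\partial$ to $F'$ with $\partial c=0$. The operator $z$ induces a connection for $\partial/\partial c$, since $[z,f(a)]=f'(a)$.
\end{proof}

\section{Modules of type $(x,A,d)$}\label{sec:types}

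\subsection{Definition of the types}
Fix $x\in\ft_\Q$ and write $\fL_n=F\otimes\fL_{x,n}$. Let $A=\sum_{r>0}A_r$ be a finite sum of commuting semisimple elements $A_r\in\fL_{-r}$. Let $\fl=\m^0$ be their common centralizer in the loop algebra. For $r>0$ let $\m^r$ be the image under $\ad A_r$ of the common centralizer of the $A_s$ with $s>r$. Evaluation at $t=1$ maps these graded spaces onto a Levi subalgebra $\bar\fl$ of $\og$ and onto $\bar\fl$-submodules $\bar\m^r$. Decomposing $\og$ into simultaneous eigenspaces of the $\bar A_r$ shows that $\fL=\bigoplus_{r\geq0}\m^r$ is an orthogonal decomposition, and that
\begin{align}\label{eq:mm}
[\m^s,\m^r]\subseteq\m^r\quad(s<r)\;,\qquad[\m^r,\m^r]\subseteq\bigoplus_{s\leq r}\m^s\;.
\end{align}
The functional $\psi=(A,\cdot)$ vanishes on $[\fl,\fl]$ and on $\m^r$ for $r>0$. For $r>0$ we have
\begin{align}\label{eq:psi}
\psi([a,b])=\sum_{s\leq r}([A_s,a],b)\;,\qquad a\in\m^r_n\;,\ b\in\m^r_p\;.
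\end{align}
This is zero if $n+p>r$, and it is a perfect pairing if $n+p=r$.

\begin{Def}
A \emph{datum} $(x,A,d)$ over $F$ consists of $x$ and $A$ as above and $d\in\Q_{\geq0}$, such that $A_r=0$ for $r\leq d$ and $\s=\fl\cap\ft$ is a Cartan subalgebra of $\fl_0$. We set
\begin{align*}
\fj(x,A,d)=\fl_{>d}\oplus\bigoplus_{r>0}\m^r_{>r/2}\;.
\end{align*}
By \eqref{eq:mm} and \eqref{eq:psi} this is a subalgebra and $\psi$ is a character of it. A module over $F$ is \emph{of type} $(x,A,d)$ if it is $(\fj(x,A,d),\psi)$-nilpotent.
\end{Def}
Let $L_0\subseteq G_x$ be the connected reductive subgroup over $F$ with Lie algebra $\fl_0$. For $y\in x+\s_\Q$ the triple $(y,A,d)$ is again a datum, with the same $\fl$, $\m^r$ and $\s$.

\subsection{Reduction to $d=0$}
\begin{Lemma}\label{Lemma:step}
Let $M\neq0$ be finite of type $(x,A,d)$ with $d>0$. Then $M$ has a nonzero finite specialization of some type $(y,A',d')$ with $d'<d$. Moreover, either $\dim\bar\fl'<\dim\bar\fl$, or the spaces $\fl$ and $\m^r$ are unchanged and $y\in x+\s_\Q$.
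\end{Lemma}
\begin{proof}
We replace $M$ by specializations using Lemma \ref{Lemma:finite}(1) and Lemma \ref{Lemma:extension}, and enlarge $F$ accordingly.

\emph{1. The next polar term.} Let $\fk=\fj(x,A,d)+\fl_{>d/2}$. By \eqref{eq:mm} and \eqref{eq:psi}, $[\fk,\fk]$ lies in the kernel of $\psi$ on $\fj(x,A,d)$. So we may assume that $M$ is nilpotent for $\fk$ and a character $(A+\xi,\cdot)$, where $\xi\in\bigoplus_{-d\leq n<-d/2}\fl_n$. Let $\eta=\eta_s+\eta_n$ be the Jordan decomposition of the component of $\xi$ in degree $-d$, and put $A'=A+\eta_s$. For $A'$ we have $\fl=\fl'\oplus\m^d$, and the $\m^r$ with $r>d$ are unchanged. Note that $\eta\in\fl'$ and that $\ad\eta$ is bijective on $\m^d$.

The group $\exp\fl_{>0}$ normalizes the completion of $\fk$ and fixes $A$. Conjugation by $\exp b$, with $b\in\m^d_{n+d}$ and $n>-d$, changes $\xi$ in degree $n$ by $[b,\eta]$ and does not change it in lower degrees. We can thus remove the $\m^d$-components of $\xi$ one degree at a time. Then $M$ is $(\fj',\chi)$-nilpotent for
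\begin{align*}
\fj'=\fl'_{\geq d}\oplus\bigoplus_{r\geq d}\m^r_{>r/2}\;,\qquad\chi=(A'+\eta_n,\cdot)\;.
\end{align*}

\emph{2. The point $y$.} By the graded Jacobson-Morozov theorem there is a semisimple $h\in\fl'_0$ with integral eigenvalues and $[h,\eta_n]=2\eta_n$. After conjugating everything by an element of $G_x(F)$, a Cartan subalgebra of $\fl'_0$ containing $h$ lies in $\ft$. If $\fl'=\fl$ we take this element in $L_0(F)$, so that $A'$, $\fl$ and the $\m^r$ do not move. Put $y=x+\epsilon h$ for a small rational $\epsilon>0$. Choose $0\leq d'<d$ with $\fl'_{y,>d'}=\fl'_{y,\geq d}$. This space lies in $\fl'_{x,\geq d}$, and it is orthogonal to $\eta_n$, which has $y$-degree $-d+2\epsilon$.

Let $V=\bigoplus_{r\geq d}\m^r_{x,r/2}$, and let $V_+$ be the sum of the positive eigenspaces of $\ad h$ in $V$. Then $\fj(y,A',d')\subseteq\fj'\oplus V_+$, and $\chi$ agrees with $(A',\cdot)$ on $\fj(y,A',d')$. It remains to make $M$ nilpotent for $(\fj'\oplus V_+,\chi)$.

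\emph{3. Extension to $V_+$.} By \eqref{eq:mm} and a comparison of degrees as in \eqref{eq:psi}, we have
\begin{align*}
[\fj'\oplus V,\fj']\subseteq\fj'\cap\ker\chi\;,\qquad[V,V]\subseteq\fj'\;.
\end{align*}
The summands of $V$ are orthogonal for the form $\chi([a,b])$. This form is $([A_r,a],b)$ on $\m^r_{x,r/2}$ for $r>d$, and $([\eta,a],b)$ on $\m^d_{x,d/2}$. So it is nondegenerate. The subspace $V_+$ is isotropic, because $A'$ and $\eta_n$ have nonnegative $h$-weights. Lemma \ref{Lemma:extension} now makes $M$ nilpotent for $\fj'\oplus V_+$ and a character that agrees with $\chi$ on $\fj'$. Twisting by $\exp w$, $w\in V$, preserves this character on $\fj'$ and adds $\chi([w,\cdot])$ to it on $V_+$. A suitable $w$ turns it into $\chi$.
\end{proof}

\begin{Prop}\label{Prop:type}
Every simple $\g$-module has a nonzero finite specialization of some type $(x,A,0)$.
\end{Prop}
\begin{proof}
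A simple module is finite over $\C$ and of type $(0,0,d)$ for large $d$. We apply Lemma \ref{Lemma:step} repeatedly. The dimension of $\bar\fl$ can drop only finitely often. So it suffices to make the process terminate while $\fl$, the $\m^r$ and $x+\s_\Q$ stay fixed.

The $y$-degree $\deg_ya$ of a homogeneous $\s$-weight vector $a$ is an affine function of $y\in x+\s_{\mathbb R}$. In the space of pairs $(y,d)$ consider the hyperplanes
\begin{align*}
d=0\;,\qquad\deg_ya=d\quad(a\in\fl)\;,\qquad\deg_ya=r/2\quad(a\in\m^r,\ r>0)\;.
\end{align*}
Their equations have finitely many linear parts, all rational, and their constant terms have bounded denominators. Hence the vertices of the arrangement are rational, and their $d$-coordinates lie in a discrete subgroup of $\Q$. The hyperplanes attached to the vectors $a$ come in periodic families. Their linear parts span the dual space, since the weights of $\s$ in $\og$ span $\s^*$ and the weight $0$ occurs in $\bar\fl$. Hence the cells are bounded.

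The subalgebra $\fj(y,A,d)$ is constant on a cell and can only shrink on its closure. After each step we may therefore move $(y,d)$ to a vertex without increasing $d$. The values of $d$ then decrease strictly in a discrete subset of $\Q_{\geq0}$, so the process terminates.
\end{proof}

\section{Highest weight specializations}\label{sec:hw}
\emph{In this and the next section we fix a datum $(x,A,0)$ over $F$.}

\subsection{Definition of $\Delta(\nu)$}
Put $\fj=\fj(x,A,0)$ and $V=\bigoplus_{r>0}\m^r_{x,r/2}$. By \eqref{eq:psi} the form $\omega(a,b)=\psi([a,b])$ is symplectic on $V$. Choose $h\in\s_\Q$ on which no nonzero weight of $\s$ in $\og$ vanishes. Let $\fu$ be the sum of the positive eigenspaces of $\ad h$ in $\fl_{x,0}$. Let $V^+\subseteq V$ be the sum of the positive eigenspaces of $\ad h$ and of a Lagrangian subspace of each $(\m^r_{x,r/2})^\s$. It is a Lagrangian subspace stable under $\s\oplus\fu$. Put $y=x+\epsilon h$ for a small rational $\epsilon>0$. Then
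\begin{align}\label{eq:regular}
\fl_{y,0}=\s\;,\qquad[\s,\fL_{y,0}]=0\;,\qquad\bigoplus_{r>0}\m^r_{y,r/2}=V^\s\;,
\end{align}
and $\psi$ is a character of the subalgebra
\begin{align*}
\fj^+=\fj\oplus V^+\oplus\fu=(V^+)^\s\oplus\bigoplus_{r\geq0}\m^r_{y,>r/2}\;.
\end{align*}
\begin{Def}
For $F'\supseteq F$ and $\nu\in\s^*_{F'}$, let $\Delta(\nu)$ be the $\g$-module over $F'$ induced from the character $(\nu,\psi)$ of $\s\oplus\fj^+$.
\end{Def}
We identify $\s$ with $\s^*$ by the invariant form, which is positive definite on $\s_\Q$.

\subsection{Specializations built from the $\Delta(\nu)$}
The weights produced by the next proposition may form an infinite set. Parts (2) and (3) say that this happens only in directions in which they are transcendental over $F$.

\begin{Prop}\label{Prop:hw}
Let $M\neq0$ be finite of type $(x,A,0)$. There are a nonzero specialization $M'$ of $M$ over some $F'\supseteq F$, a subset $\Xi$ of a coset of $\s^*_\Q$ in $\s^*_{F'}$, and a subgroup $\Lambda\subseteq\s^*_\Q$ with the following properties.
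\begin{enumerate}
\item $\s$ acts locally finitely on $M'$, and $M'$ is built from the $\Delta(\nu)$, $\nu\in\Xi$.
\item $\Xi$ meets only finitely many cosets of $\Lambda$.
\item If $\nu\in\Xi$, $\beta\in\s^*_\Q$ and $(\beta,\nu)\in F$, then $(\beta,\Lambda)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Degrees in this proof refer to $x$.

\emph{1. The algebra acting on eigenvectors.} The subalgebra $\fj$ is an ideal of $\widehat\fj=\fl_0\oplus V\oplus\fj$, and $\psi([\widehat\fj,\fj])=0$. So the algebra
\begin{align*}
\sh{R}=\Uea\widehat\fj\big/(a-\psi(a):a\in\fj)
\end{align*}
acts on the $(\fj,\psi)$-eigenvectors of any module. The image of $V$ generates the Weyl algebra $\sh{W}$ of $(V,\omega)$. For $a\in\fl_0$ let $q(a)\in\sh{W}$ be the symmetric quadratic element with $[q(a),w]=[a,w]$ for $w\in V$, and put $a^c=a-q(a)$. Then $\sh{R}=\sh{W}\otimes\Uea\fl_0^c$. Let $Z$ be the center of $\Uea\fl_0^c$.

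Modulo $\sh{W}V^+$, the elements of $q(\fu)$ are zero and those of $q(\s)$ are constants. Hence the left ideal $I=\sh{R}(V^+\oplus\fu)$ equals $\sh{R}V^++\sh{R}\fu^c$. Moreover each $\zeta\in Z$ is congruent modulo $I$ to an element $\zeta^\natural\in\Sym\s$, and $\zeta\mapsto\zeta^\natural$ is the Harish-Chandra homomorphism up to a translation of $\s^*$.

By Lemma \ref{Lemma:finite}(2) we may assume that $M$ is built from each of its nonzero submodules. Choose a $(\fj,\psi)$-eigenvector $v\neq0$ whose annihilator $\fa\subset Z$ is prime, and put $\delta=\dim Z/\fa$.

\emph{2. A bimodule.} Let $P=L_0\ltimes\exp(V\oplus\fj)$ and $J=\exp\fj$. Let $\widetilde M$ be the space of regular maps $\varphi:P\to M$ with $\varphi(ug)=u\varphi(g)$ for $u\in J$. The algebra $\g$ acts on it by
\begin{align*}
(\widetilde\pi(a)\varphi)(g)=\pi(\Ad(g)a)\varphi(g)\;.
\end{align*}
Restriction to the elements $l\exp w$, $(l,w)\in L_0\times V$, identifies $\widetilde M$ with $F[L_0\times V]\otimes M$. Thus $\widetilde M$ is a specialization of $M$, and $M\mapsto\widetilde M$ is exact and commutes with unions.

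Right translation is an algebraic action $\rt$ of $P$ on $\widetilde M$, compatible with $\Ad$. Therefore
\begin{align}\label{eq:right}
\varphi\cdot a=\widetilde\pi(a)\varphi-d\rt(a)\varphi\;,\qquad a\in\widehat\fj\;,
\end{align}
is a right action commuting with $\g$. The equivariance of $\varphi$ gives $\varphi\cdot a=\psi(a)\varphi$ for $a\in\fj$. So $\widetilde M$ is a $P$-equivariant right $\sh{R}$-module.

The group $P$ fixes $\psi|_\fj$ and acts trivially on $Z$. Hence the functions in $F[J\backslash P]\otimes v$ are $(\fj,\psi)$-eigenvectors for $\widetilde\pi$ and are killed by $\widetilde\pi(\fa)$. They generate $\widetilde{M_0}$, where $M_0$ is the submodule generated by $v$. As $M$ is built from $M_0$, we conclude:
\begin{align}\label{eq:star}
\text{every nonzero quotient of $\widetilde M$ has a nonzero $(\fj,\psi)$-eigenvector killed by $\fa$.}
\end{align}
The same then holds for the nonzero quotients of any scalar extension of $\widetilde M$.

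\emph{3. Construction of $M'$.} Choose $\zeta_1,\dots,\zeta_\delta\in Z$ algebraically independent modulo $\fa$. On the constant function $v$ the right action of $\zeta\in Z$ equals $\widetilde\pi(\zeta)$ and gives the constant function $\zeta v$. So $\widetilde M$ is not a torsion right module over $F[\zeta_1,\dots,\zeta_\delta]$. Let $F_1$ be an algebraic closure of $F(\zeta_1,\dots,\zeta_\delta)$ and
\begin{align*}
N=\widetilde M\otimes_{F[\zeta_1,\dots,\zeta_\delta]}F_1\neq0\;.
\end{align*}
The actions of $\g$, $\sh{R}$ and $P$ pass to $N$.

We claim $N\neq NI$. Let $O=F_1[L_0\times V]$ and let $g=l\exp w$ be the universal point. The operator $\rt(g)$ identifies $O\otimes(N/NI)$ with the quotient of $O\otimes N$ by the right action of $\Ad(g)I$. This left ideal is generated by $\Ad(l)\fu^c$ and the commuting elements $\Ad(l)p+\omega(w,p)$, $p\in V^+$. Dividing by the latter eliminates the independent linear functions $\omega(\cdot,p)$ on $V$. What remains is a direct sum of copies of $F_1[L_0]\otimes N$, as a module over $F_1[L_0]$ and $\fl_0^c$. Its coinvariants for $\Ad(l)\fu^c$ are nonzero by Lemma \ref{Lemma:BB}(1). This proves the claim.

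Since $I\s\subseteq I$, the right action of $\s$ descends to $N/NI$. Give eigenvalues to a basis of $\s$ for this action. We obtain a specialization $M'\neq0$ over some $F'\supseteq F_1$, on which the right action of $\s$ has a single generalized weight $\mu$. As $\zeta_i\equiv\zeta_i^\natural$ modulo $I$, the scalar $\zeta_i\in F_1$ equals $\zeta_i^\natural(\mu)$. So the coordinates of $\mu$ have transcendence degree at least $\delta$ over $F$.

\emph{4. The weights.} Let $\mathbb X\subseteq\s_\Q^*$ be the character lattice of the maximal torus of $L_0$ with Lie algebra $\s$. By \eqref{eq:right}, $\widetilde\pi-\psi$ agrees with $d\rt$ on $M'$ for elements of $\fj^+$. Hence $M'$ is $(\fj^+,\psi)$-nilpotent. By \eqref{eq:right} again, $\widetilde\pi(\s)$ acts locally finitely with weights in $\mu+\mathbb X$. Let $Y\subseteq\s^*$ be the $F$-variety defined by $\fa^\natural$. It has dimension $\delta$, since $\Sym\s$ is finite over $Z$. We define
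\begin{align*}
\Xi=(\mu+\mathbb X)\cap Y(F')\;.
\end{align*}
In a nonzero quotient of $M'$, the vectors described in \eqref{eq:star} span a nonzero $\s\oplus\fj^+$-module. It contains a $(\fj^+,\psi)$-eigenvector of some weight $\nu\in\mu+\mathbb X$. On this vector $\zeta\in Z$ acts by $\zeta^\natural(\nu)$, so $\nu\in\Xi$. This proves (1).

Let $Y_\nu$ be the smallest $F$-subvariety of $\s^*$ containing $\nu$. For $\nu\in\Xi$ we have $Y_\nu=Y_\mu+(\nu-\mu)\subseteq Y$ and $\dim Y_\nu\geq\delta$. So $Y_\nu$ is one of the finitely many components of $Y$. This proves (2), with $\Lambda$ the stabilizer of $Y_\mu$ in $\mathbb X$. If $(\beta,\nu)\in F$, then $(\beta,\cdot)$ is constant on $Y_\nu=Y_\nu+\Lambda$, which proves (3).
\end{proof}

\section{Submodules of $\Delta(\nu)$}\label{sec:casimir}

\begin{Prop}\label{Prop:casimir}
Assume $\kappa\neq0$. There is $\rho\in\s_F^*$ with the following property. For all $F'\supseteq F$ and $\nu\in\s^*_{F'}$, every proper submodule of $\Delta(\nu)$ is built from modules $\Delta(\nu+\beta)$, where $\beta$ is a sum of weights of $\s$ in $\bar\fl$ and
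\begin{align}\label{eq:casimir}
2(\beta,\nu+\rho)+(\beta,\beta)\in\kappa\,\Q_{>0}\;.
\end{align}
\end{Prop}
\begin{proof}
Degrees in this proof refer to $y$. Write $\Delta=\Delta(\nu)$, with generator $v$.

\emph{1. The contraction.} For $a\in\m^r_n$ put $a'=a-\psi(a)$, and assign to it the \emph{order} $r/2-n$. Let $b\in\m^s_p$ with $s\leq r$. By \eqref{eq:bracket} we have on $\Delta$
\begin{align*}
[a',b']=[a,b]'+\psi([a,b])+kn(a,b)\;.
\end{align*}
Scalars have order $0$. By \eqref{eq:mm} and \eqref{eq:psi}, no term on the right has order greater than the sum $(r+s)/2-n-p$ of the orders of $a'$ and $b'$. The terms of exactly this order are
\begin{align}\label{eq:contraction}
\begin{cases}
[a,b]'+kn(a,b)&s=r=0\;,\\
[a,b]'&0=s<r\;,\\
0&0<s<r\;,\\
([A_r,a],b)&0<s=r\;.
\end{cases}
\end{align}
Let $\Delta^{\leq e}$ be the span of the vectors $a_1'\cdots a_m'v$ of total order at most $e$. The orders lie in a discrete subgroup of $\Q$. The elements of negative order lie in $\fj^+$, and by \eqref{eq:regular} those of order zero span $\s\oplus V^\s$. Reordering monomials shows that $\Delta^{\leq e}=0$ for $e<0$. It also shows that $\Delta^{\leq0}$ is the simple module over the Weyl algebra of $V^\s$ generated by $v$.

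The symbols of the $a'$ act on $\gr\Delta$ with the brackets \eqref{eq:contraction}. We denote them again by $a$. Those from $\m=\bigoplus_{r>0}\m^r$ generate a Heisenberg algebra. The Lagrangian subspace $\m\cap\fj^+$ acts locally nilpotently, and almost all of its components kill any given vector. By the Stone-von Neumann theorem \cite{Kac90}[Lemma 9.13], every subquotient $E$ of $\gr\Delta$ is the tensor product of the Fock module with the space $\Omega(E)$ of vectors killed by $\m\cap\fj^+$. In particular $\Omega$ is exact.

\emph{2. The action of $\fl$ on $\Omega$.} Give $\m^r_n$ the mode number $n-r/2$. Then the Heisenberg algebra consists of the modes of symplectic bosons on $\bar\m=\bigoplus_{r>0}\bar\m^r$, twisted by an automorphism of finite order. The symplectic form is $([\bar A_r,\cdot],\cdot)$ on $\bar\m^r$ and is $\bar\fl$-invariant. We use the standard quadratic currents \cite{FF85}, \cite{KW05}. They are normally ordered quadratic operators $q(a)$ of order $-n$, for $a\in\fl_n$, with
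\begin{align*}
[q(a),w]=[a,w]\quad(w\in\m)\;,\qquad[q(a),q(b)]=q([a,b])-\tfrac n2\,\delta_{n+p,0}\tr_{\bar\m}(\ad\bar a\ad\bar b)\quad(b\in\fl_p)\;.
\end{align*}
The operators $a^c=a-q(a)$ commute with the Heisenberg algebra. They make $\Omega(E)$ a $\theta_y$-twisted module over the affine algebra of $\bar\fl$, with level given by the form
\begin{align*}
k(\bar a,\bar b)+\tfrac12\tr_{\bar\m}(\ad\bar a\ad\bar b)\;.
\end{align*}
Adding half the Killing form of $\bar\fl$ gives $k(\cdot,\cdot)+h^\vee(\cdot,\cdot)=\kappa(\cdot,\cdot)$, which is nondegenerate on $\bar\fl$. The twisted Sugawara construction \cite{KW05} therefore gives an operator $\sh{L}$ on $\Omega(E)$, natural in $E$, with $[\sh{L},a^c]=-na^c$ for $a\in\fl_n$.

On $\Omega(E)$ the operators $q(a)$, $a\in\fl_{>0}$, vanish. The operators $q(a)$, $a\in\s$, are constants there, since $\s$ centralizes the modes $V^\s$ of order zero. Recall that $\fl_0=\s$. So on a vector of $\Omega(E)$ that is killed by $\fl_{>0}$ and has $\s$-weight $\nu'$, the operator $\sh{L}$ acts by
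\begin{align}\label{eq:sugawara}
\frac{(\nu'+\rho,\nu'+\rho)}{2\kappa}+c_0\;.
\end{align}
Here $\rho\in\s_F^*$ and $c_0\in F$ depend only on $k$, $y$ and $A$.

The space $\Omega(\gr\Delta)$ is spanned by monomials in the $a^c$, $a\in\fl_{<0}$, applied to the symbol of $v$. Hence its weights are of the form $\nu+\beta$ with $\beta$ a sum of weights of $\bar\fl$. On its component of order $e$, the operator $\sh{L}$ acts by $e$ plus the value of \eqref{eq:sugawara} at $\nu$.

\emph{3. Conclusion.} Let $N'\subsetneq N\subsetneq\Delta$ be submodules. The quotient $N/N'$ is $(\fj^+,\psi)$-nilpotent and $\s$-semisimple. So it contains a $(\fj^+,\psi)$-eigenvector of some weight $\nu+\beta$, that is, it receives a nonzero map from $\Delta(\nu+\beta)$. The symbol of this vector is a nonzero element of $\Omega(\gr N/\gr N')$ killed by $\fl_{>0}$. Its order $e$ is positive, because $N\cap\Delta^{\leq0}\neq0$ would imply $v\in N$. Comparing the two values of $\sh{L}$ on the symbol gives $2(\beta,\nu+\rho)+(\beta,\beta)=2\kappa e$.
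\end{proof}

\section{Nonvanishing of coinvariants}\label{sec:nonvanishing}

\begin{Prop}\label{Prop:nonvanishing}
Assume \eqref{eq:hyp}. Then no simple $\g$-module is negligible.
\end{Prop}
\begin{proof}
Let $M$ be simple. Proposition \ref{Prop:type} and Proposition \ref{Prop:hw} give a datum over $F$ and a specialization $M'$ over $F'$, together with $\Xi$ and $\Lambda$. Fix a well-ordered filtration of $M'$ whose layers are nonzero quotients of modules $\Delta(\nu)$, and shrink $\Xi$ to the set of the $\nu$ that are used. Call $(\nu,\beta)$ \emph{resonant} if $\nu\in\Xi$ and $\beta$ is as in Proposition \ref{Prop:casimir}. For such a pair \eqref{eq:casimir} gives $(\beta,\nu)\in F$. Hence $(\beta,\Lambda)=0$ by Proposition \ref{Prop:hw}(3).

\emph{1. A half-space.} Assume $\kappa\notin\Q_{\geq0}$. We find $\mu\in\Xi$ and $\gamma\in\s_\Q$ such that
\begin{align}\label{eq:halfspace}
(\gamma,\nu-\mu)\leq0\quad\text{for }\nu\in\Xi\;,\qquad(\gamma,\nu+\beta-\mu)<0\quad\text{for resonant }(\nu,\beta)\;.
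\end{align}
Choose a $\Q$-linear map $\tau:F'\to\Q$ with $\tau(1)=1$ and $\tau(\kappa)<0$. It induces $\tau:\s^*_{F'}\to\s^*_\Q$. Let $\nu^\flat$ be the orthogonal projection of $\tau(\nu+\rho)$ to $\Lambda^\perp$. Applying $\tau$ to \eqref{eq:casimir} gives
\begin{align*}
|\nu^\flat+\beta|<|\nu^\flat|\qquad\text{for resonant }(\nu,\beta)\;.
\end{align*}
The set of all $\nu^\flat$ is finite by Proposition \ref{Prop:hw}(2). Choose $\mu\in\Xi$ with $|\mu^\flat|$ maximal and put $\gamma=\mu^\flat$. Then $(\gamma,\nu-\mu)=(\gamma,\nu^\flat)-|\gamma|^2$, and \eqref{eq:halfspace} follows from the Cauchy-Schwarz inequality. (If $\gamma=0$ there are no resonant pairs.)

\emph{2. The functors $T_i$.} Choose a basis of a complement of $\s\oplus\fj^+$ in $\fL_{y,\geq0}$ consisting of homogeneous eigenvectors of $\ad\gamma$. Let $\xi_1,\dots,\xi_p$ be those with positive eigenvalues $c_1,\dots,c_p$, and let $\fc$ be the span of the others. The $\xi_i$ have positive degree by \eqref{eq:regular}, so \eqref{eq:family} applies at the point $y$. For an $\s$-locally finite module $N$ consider the locally finite operator
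\begin{align*}
\Theta=\pi(\gamma)-\sum_ic_iz_i\partial_{z_i}
\end{align*}
on $N[z]$. Each $z_i\xi_i$ has total weight zero. Therefore $[\Theta,\pi^g(a)]=\pi^g([\gamma,a])$ and $[\Theta,\nabla_i]=c_i\nabla_i$, and $\Theta$ acts on the Chevalley complex of $\q$ with coefficients in $N[z]$. Let $T_i(N)$ be the generalized eigenspace of $\Theta$ on $\Ho_i(\q,N[z])$ for the eigenvalue $(\gamma,\mu)$. The $T_i$ have long exact sequences and commute with directed unions.

By Lemma \ref{Lemma:PBW}, $\Ho_i(\q,\Delta(\nu')[z])=0$ for $i>0$ and any weight $\nu'$. The basis given there shows that the eigenvalues of $\Theta$ on $\Ho_0(\q,\Delta(\nu')[z])$ lie in $(\gamma,\nu')-\Q_{\geq0}$ and include $(\gamma,\nu')$. With \eqref{eq:halfspace} we obtain
\begin{align}\label{eq:T}
T_1(\Delta(\nu))=0\;,\qquad T_0(\Delta(\mu))\neq0\;,\qquad T_0(\Delta(\nu+\beta))=0\quad\text{for resonant }(\nu,\beta)\;.
\end{align}

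\emph{3. Conclusion.} Let $Q=\Delta(\nu)/N$ be a layer of $M'$. Proposition \ref{Prop:casimir} and \eqref{eq:T} give $T_0(N)=0$. Hence $T_1(Q)=0$ and $T_0(Q)=T_0(\Delta(\nu))$. By transfinite induction $T_1(M'/M'')=0$ for every member $M''$ of the filtration, so $T_0(M'')\to T_0(M')$ is injective. Take for $M''$ a member whose top layer is a quotient of $\Delta(\mu)$. Then $T_0(M'')$ surjects onto $T_0(\Delta(\mu))\neq0$. Thus $T_0(M')\neq0$, and in particular $M'[z]\neq\fL_{y,<0}M'[z]$. By Lemma \ref{Lemma:negligible}, $M$ is not negligible.

\emph{4. The case $\og=\mathfrak{sl}_2$, $\kappa\neq0$.} If $\bar\fl$ is abelian or $\Lambda\neq0$, a resonant pair would have $\beta=0$, contradicting \eqref{eq:casimir}. Then \eqref{eq:halfspace} holds with $\gamma=0$ and any $\mu$, and steps 2 and 3 apply.

Otherwise $A=0$, the $\Delta(\nu)$ are Verma modules, and $\Xi$ is finite. Choose $\mu\in\Xi$ such that $(\mu+\rho,\mu+\rho)-(\nu+\rho,\nu+\rho)\notin\kappa\Q_{>0}$ for all $\nu\in\Xi$. Then $\nu+\beta\neq\mu$ for resonant $(\nu,\beta)$. Define $T_i(N)$ as the generalized $\mu$-weight space of $\Ho_i(\fL_{y,<0},N)$. These functors satisfy \eqref{eq:T}, and step 3 gives $M'\neq\fL_{y,<0}M'$.
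\end{proof}

\section{The subrepresentation theorem}\label{sec:main}

\begin{Thm}\label{Thm:main}
Let $\g$ be an affine Kac-Moody algebra and $\kappa=k+h^\vee$. Assume that $\kappa\notin\Q_{\geq0}$, or that $\g=\widehat{\mathfrak{sl}_2}$ and $\kappa\neq0$. Let $M\neq0$ be a finitely generated smooth $\g$-module of level $k$. Then there are $\lambda\in\h^*$ and a dense open subset $X'\subseteq X$ such that
\begin{align*}
\Ho_\lambda(M,g)\neq0\qquad\text{for all }g\in G(\C)\text{ with }gB^-\in X'\;.
\end{align*}
Equivalently, $\Loc_\lambda M$ has a nonzero fiber at every $\C$-point of $X'$.
\end{Thm}
The proof is given in Section \ref{ssec:proof}. The coinvariants found in Proposition \ref{Prop:nonvanishing} could a priori be supported on a proper subset of $X$, so we first show how to enlarge their support.

\subsection{Moving along projective lines}
\begin{Lemma}\label{Lemma:line}
Let $R$ be a finitely generated $\C$-algebra, $g\in G(R)$, and $\fp\subset R$ a prime with $\Ho_\lambda(M,g)_\fp\neq0$. For every Chevalley generator $e_i$ there is $\lambda'\in\h^*$ such that the $R[z]$-module $\Ho_{\lambda'}(M,g\exp(ze_i))$ has a nonzero stalk at $\fp[z]$.
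\end{Lemma}
\begin{proof}
Let $\g_i=\C f_i\oplus\h\oplus\C e_i$, and let $\n_i^-$ be the sum of the negative root spaces other than $\C f_i$. Then $M^g/\n_i^-M^g$ is a module over $R\otimes\Uea\g_i$. The center of $\Uea\g_i$ acts on its quotient $\Ho_\lambda(M,g)$ by a character. Let $Q$ be the largest quotient of $M^g/\n_i^-M^g$ with this central character, so that $Q_\fp\neq0$. The conclusion for a smaller prime implies the conclusion for $\fp$. We may therefore take $\fp$ minimal in the support of $Q$, and use only $Q_\fp\neq0$. Then each element of $Q_\fp$ is killed by a power of $\fp$.

Choose a subfield $E\supseteq\C$ of $R_\fp$ over which the residue field is finite. The localization of $(R_\fp/\fp^nR_\fp)[z]$ at $\fp[z]$ is $E(z)\otimes_ER_\fp/\fp^nR_\fp$. Hence the stalk of $R[z]\otimes_RQ$ at $\fp[z]$ is $E(z)\otimes_EQ_\fp$. By Lemma \ref{Lemma:BB}(2), the cokernel $C$ of $\Ad(\exp ze_i)f_i$ on this stalk is nonzero.

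As $\exp(ze_i)$ normalizes $\n_i^-$, the module $C$ is a quotient of $\Ho(M,g\exp(ze_i))_{\fp[z]}$. Because of the central character, $\Sym\h$ acts on $C$ through a finite dimensional quotient. So $\C_{\lambda'}\otimes_{\Sym\h}C\neq0$ for some $\lambda'$.
\end{proof}

\subsection{Proof of the theorem}\label{ssec:proof}
By right exactness we may replace $M$ by a simple quotient.

\emph{1. A weight.} By Proposition \ref{Prop:nonvanishing}, $\Ho(M,g)\neq0$ for some $R$ and $g$. After localizing $R$ at a prime we have $g\in\dot wU(R)B^-(R)$ for some $w\in W$. Let $v\in M$ be nonzero, and choose $d$ such that $\fL_{x_0,>d}$ kills $v$ both in $M$ and in $M^{\dot w}$. Let $g_d$ be as in Section \ref{ssec:Dmod}. By \eqref{eq:equivariance} and base change,
\begin{align*}
\Ho(M,\dot wg_d)=\Ho(M^{\dot w},g_d)\neq0\;.
\end{align*}
Apply Lemma \ref{Lemma:PBW} with $\fj=\fL_{x_0,>d}$ and $\fc=\ft$. It shows that this module is generated by $v$ over $\sh{W}_d\otimes\Sym\h$, where $\sh{W}_d$ is the Weyl algebra generated by the $z_i$ and $\nabla_i$. So it has a simple quotient. This quotient has countable dimension over $\C$, hence $\h$ acts on it by scalars. Thus $\Ho_{\lambda_0}(M,\dot wg_d)\neq0$ for some $\lambda_0\in\h^*$. Choose a maximal ideal $\fp$ of $\C[z]$ in the support, and let $g_0\in G(\C)$ be the value of $\dot wg_d$ at $\fp$.

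\emph{2. The generic point.} Since $X$ is irreducible, the open set $g_0UB^-/B^-$ meets the big cell. Hence $u\mapsto g_0uB^-$ induces a dominant rational map $U\dashrightarrow U_d\backslash U$. It involves finitely many coordinates, so it factors through some $U_{d'}\backslash U$. The $e_i$ generate $\n$. We can therefore choose $i_1,\dots,i_n$ such that
\begin{align*}
u(z')=\exp(z'_1e_{i_1})\cdots\exp(z'_ne_{i_n})
\end{align*}
defines a dominant map $\mathbb{A}^n\to U_{d'}\backslash U$.

Put $g'=\dot wg_d\,u(z')\in G(\C[z,z'])$. Applying Lemma \ref{Lemma:line} $n$ times gives $\lambda$ with $\Ho_\lambda(M,g')_{\fp[z']}\neq0$. By construction $g'$ sends the point $\fp[z']$ into the big cell, and then to the generic point of $U_d\backslash U$. The same holds for the whole spectrum of the local ring at $\fp[z']$. By \eqref{eq:equivariance}, the stalk above is a base change of the generic fiber of $\Ho_\lambda(M,g_d)$. So this generic fiber is nonzero.

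\emph{3. An open set.} As in step 1, $\Ho_\lambda(M,g_d)$ is generated by $v$ over $\sh{W}_d$. Its associated graded module for the order filtration is finitely generated over a polynomial ring over $\C[z]$. By generic freeness, $\Ho_\lambda(M,g_d)$ is free over a dense open subset of $U_d\backslash U$. It is nonzero there by step 2. The preimage $X'$ of this subset in the big cell has the required property.\qed

\subsection{Realization of simple modules}
\begin{Cor}\label{Cor:embedding}
Assume \eqref{eq:hyp} and let $M$ be a simple smooth $\g$-module of level $k$. There is $\lambda\in\h^*$ with the following properties.
\begin{enumerate}
\item For all $\C$-points $u$ of a dense open subset of $U$, the twist $M^u$ embeds into $\Hom_{\Uea\fb^-}(\Uea\g,\C_\lambda)$. This is the completed dual Verma module of highest weight $\lambda$.
\item There are $d$ and a simple $\sh{D}$-module $\sh{S}$ on the finite dimensional affine space $U_d\backslash U$ such that $M$ embeds into $\Ho^0(X,j_*\sh{S}_\lambda)$. Here $\sh{S}_\lambda$ is the pullback of $\sh{S}$ to the big cell, regarded as a $\sh{D}_\lambda$-module.
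\item The canonical map $M\to\Ho^0(X,\Loc_\lambda M)$ is injective.
\end{enumerate}
\end{Cor}
\begin{proof}
(1). Theorem \ref{Thm:main} gives a nonzero $\fb^-$-map $M^u\to\C_\lambda$. The adjoint $\g$-map is injective because $M^u$ is simple.

(2) and (3). Let $\sh{S}$ be a simple quotient of the cyclic $\sh{W}_d$-module $\Ho_\lambda(M,g_d)$. By Section \ref{ssec:Dmod} we have $\g$-maps $M\to\Ho^0(X,\Loc_\lambda M)\to\Ho^0(X,j_*\sh{S}_\lambda)$. The image of $v$ generates $\sh{S}$, so the composition is nonzero and hence injective.
\end{proof}

\subsection{Comments on the hypotheses}\label{ssec:necessity}
\begin{Rem}
Theorem \ref{Thm:main} fails for every $\g$ at $\kappa=0$. At this level the Segal-Sugawara operator $S_{-1}$ commutes with $\g$. On a Verma module with generic highest weight it is nonzero, hence injective, and it is homogeneous of degree $-1$. So $S_{-1}-1$ has a nonzero cyclic cokernel $M$. Its generator satisfies $v=S_{-1}v\in\n^-M$, which gives $\Ho(M,1)=0$. As $U$ acts on $M$, \eqref{eq:equivariance} shows $\Ho(M,u)=0$ on the whole big cell.
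\end{Rem}
\begin{Rem}
Finite generation cannot be omitted. Let $\lambda+\rho_\g$ be integral, regular and antidominant, where $\rho_\g$ is the Weyl vector of $\g$. Then $\kappa$ is negative. For an infinite chain $w_1<w_2<\cdots$ in $W$, the Verma modules of highest weights $w_i(\lambda+\rho_\g)-\rho_\g$ form a strictly increasing chain. Each lies in the image of $\n^-$ on the next one. So their union $M$ satisfies $M=\n^-M$, and again $\Ho(M,u)=0$ on the whole big cell.
\end{Rem}
\begin{Rem}
Propositions \ref{Prop:type}, \ref{Prop:hw} and \ref{Prop:casimir} and the argument of Section \ref{ssec:proof} are valid for all $\kappa\neq0$. For $\kappa\in\Q_{>0}$, however, the solutions of \eqref{eq:casimir} need not lie in a half-space. We do not know whether Theorem \ref{Thm:main} holds at these levels when $\g\neq\widehat{\mathfrak{sl}_2}$.
\end{Rem}

\end{document}
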